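\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,stmaryrd}
\numberwithin{equation}{section}

\newtheorem{rema}{Remark}[section]
\newtheorem{propo}[rema]{Proposition}
\newtheorem{theo}[rema]{Theorem}
\newtheorem{defi}[rema]{Definition}
\newtheorem{lemma}[rema]{Lemma}
\newtheorem{corol}[rema]{Corollary}
\newtheorem{assum}[rema]{Assumption}
\newtheorem{nota}[rema]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\res}{\operatorname{Res}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\comp}{\mathrm{COMP}}
\newcommand{\lgr}{\mathrm{LGR}}
\newcommand{\pf}{\noindent{\it Proof}\hspace{2ex}}
\newcommand{\epfv}{\hspace{1em}$\square$\vspace{1em}}

\title{{\bf A short proof of the compatibility theorems in
logarithmic tensor product theory}}
\author{Claude}
\date{Autonomous unpublished manuscript}

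\begin{document}
\maketitle

\begin{abstract}
The Huang--Lepowsky--Zhang construction of tensor products of
generalized modules for a conformal or M\"obius vertex algebra rests on
the theorem that the functionals satisfying the $P(z)$- or
$Q(z)$-compatibility condition form a weak module.  We give one short
proof covering both cases, for arbitrary weak modules, and we deduce the
description of the tensor products.  The Jacobi identity is obtained from
the fact that two $3\times 3$ matrices have the same trace if they agree
off the diagonal and the entries of each add up to zero.  The proof uses
no delta-function calculus, no rationality of correlation functions and
no analytic continuation.
\end{abstract}

\tableofcontents

\section{Introduction}

Huang and Lepowsky \cite{HL1}, \cite{HL2} constructed the tensor product
of two modules $W_1$ and $W_2$ for a vertex operator algebra as the
contragredient of a module lying inside $(W_1\otimes W_2)^*$.  Huang,
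Lepowsky and Zhang \cite{HLZ1} (see also \cite{HLZ2}) extended this
construction to generalized modules for conformal and M\"obius vertex
algebras.  It has two versions, attached to two spheres with punctures
called $P(z)$ and $Q(z)$.  In each version the central theorem says that
the functionals satisfying a ``compatibility condition'' form a subspace
that is stable under the vertex operators, and that the Jacobi identity
holds on this subspace.  This theorem and the resulting description of the
tensor product are Theorems 5.39, 5.40 and 5.43--5.45 of \cite{HLZ1} for
$P(z)$, and Theorems 5.70--5.74 for $Q(z)$.  In the present work we prove
all of them from the definitions, treating the two versions together.

We know of the following approaches to these results and their variants:
\begin{enumerate}
\item The proofs in \cite{HL1} and \cite{HLZ1} are computations with
formal delta functions.  In \cite{HLZ1} the commutator formula, the Jacobi
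identity and the stability each take a separate computation, once for
$P(z)$ and once for $Q(z)$.

\item For vertex operator algebras, Li \cite{Li} obtained the tensor
functors from his regular representations, which consist of functionals
with rational matrix coefficients.  Gui and Zhang \cite{GZ} constructed
dual fusion products on compact Riemann surfaces by propagating partial
conformal blocks.  Du and Huang \cite{DH} treated twisted modules by an
analytic method.  These approaches work with correlation functions.

\item The work closest to ours is that of Gibney and Krashen \cite{GK}.
Their ``defect-erasure theorem'' (Theorem B there) concerns a vertex
operator algebra and a smooth module for its Lie algebras of modes at
marked points of a projective curve.  It says that if the vacuum and
Jacobi identities hold at one marked point of each component, then
imposing them at the other points does not change the coinvariants.  For
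vertex operator algebras, and after a translation of conventions, it could
replace our Theorem \ref{sumrule}.  We claim no priority for the idea of
carrying the Jacobi identity from one point to another through an
invariant functional.
\end{enumerate}

Our simplification comes from the fact that in the tensor product problem
the Jacobi identity is known at \emph{all punctures but one}.  Nothing
therefore has to be continued from one puncture to another.  It is enough
to show that the three defects of the Jacobi identity add up to zero, and
this is a formal cancellation (Theorem \ref{sumrule}).  We construct no
correlation function, and we use neither the strong residue theorem nor
the Riemann--Roch theorem nor weak commutativity or associativity.  The
cancellation needs no conformal vector and no grading restriction, so it
applies in the generality of \cite{HLZ1}.

The other ingredients are known, and we include their short proofs.  The
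residue form of the Jacobi identity goes back to the Appendix of
\cite{FLM}.  Invariance under rational functions is the usual definition
of conformal blocks (see \cite{FB}, \cite{NT}).  The change of variable at
$\infty$ is due to Frenkel, Huang and Lepowsky \cite[Section 5.2]{FHL},
and its reversibility is noted in \cite[Section 2]{HLLZ}.  Our proof of
stability is the usual argument for smooth vectors, as in the work of
Kazhdan and Lusztig \cite{KL}.  For an exposition of the compatibility
condition in terms of expansions of rational functions, see \cite{KR}.

The rest of this Introduction explains the cancellation.  Section 2 fixes
the setting.  In Section 3 we state the two main theorems and derive the
constructions from them, and in Section 4 we prove these two theorems.

\subsection{The Lie algebra case}

Let $\mathfrak g$ be a Lie algebra and let
$\pi_i:\mathfrak g\to\End M_i$, $i=1,2,3$, be linear maps, not assumed to
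be representations.  Let $\phi$ be a functional on
$M_1\otimes M_2\otimes M_3$ such that $\sum_i\phi\circ\pi_i(u)=0$ for all
$u\in\mathfrak g$.  Fix $u,v\in\mathfrak g$ and a vector $w$, and form the
matrices
\[
\mathsf A_{ij}=\phi(\pi_i(u)\pi_j(v)w),\qquad
\mathsf B_{ij}=\phi(\pi_j(v)\pi_i(u)w).
\]
Each column of $\mathsf A$ and each row of $\mathsf B$ adds up to zero,
and the two matrices agree off the diagonal.  Their traces are therefore
equal, and so
\[
\sum_i\phi\Bigl(\bigl([\pi_i(u),\pi_i(v)]-\pi_i([u,v])\bigr)w\Bigr)=0.
\]
If $\pi_1$ and $\pi_2$ are representations and $\phi$ embeds $M_3$ in
$(M_1\otimes M_2)^*$, it follows that $\pi_3$ is a representation.

\subsection{The vertex algebra case}

For a vertex algebra the three indices become the punctures $0$, $z$ and
$\infty$.  The matrix entries become iterated residues of two vertex
operators against a rational function $F(x,y)$, which may have a pole
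along $x=y$.  The order of two residues at distinct punctures is
immaterial, so the matrices again agree off the diagonal.  Their diagonal
entries are the two products in the Jacobi identity.  The compatibility
condition says exactly that the evaluation of functionals on
$W_1\otimes W_2$ has the invariance property required of $\phi$.

\section{The setting}

We use the elementary theory of vertex algebras as in \cite{LL}.  A
\emph{M\"obius vertex algebra} is a $\Z$-graded vertex algebra
$(V,Y,\one)$ with operators $L(-1)$, $L(0)$, $L(1)$ such that $L(0)$ is
the grading operator, $[L(i),L(j)]=(i-j)L(i+j)$, and
\begin{equation}\label{mobius}
Y(L(-1)v,t)=\partial_tY(v,t),\qquad [L[a],Y(v,t)]=Y(D_a(t)v,t).
\end{equation}
Here and below $a$ and $b$ denote polynomials of degree at most $2$, a dot
denotes a derivative, and
\[
L[t^{j+1}]=L(j),\qquad
D_a(t)=a(t)L(-1)+\dot a(t)L(0)+\tfrac12\ddot a(t)L(1),
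\]
with $L[a]$ linear in $a$.  One has $L(j)\one=0$ and
$\wt u_nv=\wt u+\wt v-n-1$.  A conformal vertex algebra is a M\"obius
vertex algebra with $L(j)=\omega_{j+1}$.

\begin{assum}
Throughout, $V$ is a M\"obius or conformal vertex algebra on which $L(1)$
is locally nilpotent, and $z$ is a nonzero complex number.
\end{assum}

By a \emph{premodule} we mean a vector space $M$ with a linear map
\[
Y_M:V\otimes M\to M((t)),\qquad Y_M(v,t)=\sum_{n\in\Z}v_nt^{-n-1},
\]
subject to no axioms.  The space $V\otimes\C((t))$ acts on $M$ by
$\tau_M(v\otimes g)=\res_{t=0}g(t)Y_M(v,t)$.  For $u,v\in V$ and $G$ in
$\mathcal K=\C[[s,t]][s^{-1},t^{-1},(s-t)^{-1}]$, put
\begin{align}
J_M(u\otimes v\otimes G)
={}&\res_{s=0}\res_{t=0}G\,Y_M(u,s)Y_M(v,t)
   -\res_{t=0}\res_{s=0}G\,Y_M(v,t)Y_M(u,s)\nonumber\\
  &-\res_{t=0}\res_{s=t}G\,Y_M(Y(u,s-t)v,t).\label{JM}
\end{align}
The inner residue is always taken first.  Thus in the three terms $G$ is
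first expanded in powers of $t$, of $s$ and of $s-t$, respectively.  For
$G=s^mt^n(s-t)^l$ the operator (\ref{JM}) is
\[
\sum_{i\ge0}(-1)^i\binom li
\bigl(u_{m+l-i}v_{n+i}-(-1)^lv_{n+l-i}u_{m+i}\bigr)
-\sum_{i\ge0}\binom mi(u_{l+i}v)_{m+n-i},
\]
and its vanishing for all $l,m,n\in\Z$ is the \emph{Jacobi identity}.  If
$l$ is fixed and $m,n$ are bounded below, each of the three terms kills a
given vector for all but finitely many $(m,n)$.  Hence the Jacobi identity
implies that (\ref{JM}) vanishes for every $G\in\mathcal K$.

\begin{defi}{\rm
A \emph{weak module} is a premodule $M$ with operators $L(-1)$, $L(0)$,
$L(1)$ such that the Jacobi identity holds and $\tau=\tau_M$ satisfies
\begin{equation}\label{linear}
\begin{aligned}
\tau(\one\otimes g)&=\res_{t=0}g,\qquad&
\tau\bigl((L(-1)+\partial_t)\xi\bigr)&=0,\\
[L[a],\tau(\xi)]&=\tau(D_a(t)\xi),&
[L[a],L[b]]&=L[\dot ab-a\dot b]
\end{aligned}
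\end{equation}
for $g\in\C((t))$ and $\xi\in V\otimes\C((t))$.  If $V$ is conformal, we
require $L[a]=\tau(\omega\otimes a)$.}
\end{defi}

The conditions (\ref{linear}) are the vacuum property, the
$L(-1)$-derivative property and the $\mathfrak{sl}(2)$-relations, so this
is the notion of weak module in \cite{HLZ1}.  In the conformal case the
Virasoro relations on $M$ follow from these axioms as usual.

The opposite vertex operators are
$Y_M^o(v,x)=Y_M(U(x)v,x^{-1})$, where
\[
U(x)=e^{xL(1)}(-x^{-2})^{L(0)}:\ V[x,x^{-1}]\to V[x,x^{-1}].
\]
Since $c^{L(0)}L(j)c^{-L(0)}=c^{-j}L(j)$, we have $U(x^{-1})U(x)=1$.  The
next lemma collects formulas of \cite[Section 5.2]{FHL}.  It concerns $V$
alone.

\begin{lemma}\label{U}
With $t=x^{-1}$ and $\tilde a(t)=-t^2a(t^{-1})$, we have
\begin{align}
U(x)D_a(x)&=D_{\tilde a}(t)U(x),\label{U1}\\
U(x)(L(-1)+\partial_x)&=-t^2(L(-1)+\partial_t)U(x).\label{U2}
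\end{align}
For $u,v\in V$ we have, in $V[y,y^{-1}]((x-y))$,
\begin{equation}\label{U3}
U(y)Y(u,x-y)v=Y(U(x)u,x^{-1}-y^{-1})U(y)v.
\end{equation}
\end{lemma}
\pf Conjugation by $U=U(x)$ sends $L(-1)$, $L(0)$, $L(1)$ to
\[
-x^{-2}L(-1)-2x^{-1}L(0)-L(1),\qquad L(0)+xL(1),\qquad -x^2L(1).
\]
The coefficients of $L(-1)$, $L(0)$, $L(1)$ in $UD_a(x)U^{-1}$ are thus
$-x^{-2}a$, $\dot a-2x^{-1}a$ and $-a+x\dot a-\frac12x^2\ddot a$.  These
are the coefficients of $D_{\tilde a}(t)$, which proves (\ref{U1}).  Also
$\dot UU^{-1}=-2x^{-1}L(0)-L(1)$, so that
$UL(-1)=-x^{-2}L(-1)U+\dot U$.  This is (\ref{U2}).

For (\ref{U3}), put $c=1-yr$ and $E=e^{ycL(1)}c^{-2L(0)}$.  Then
$\partial_yE=(L(1)+2(r/c)L(0))E$ and $\partial_y(r/c)=(r/c)^2$.  By
(\ref{mobius}), the power series $\Phi(y)=Y(Eu,r/c)$ satisfies
$\partial_y\Phi=[L(1),\Phi]$, and $\Phi(0)=Y(u,r)$.  Hence
\[
e^{yL(1)}Y(u,r)v=Y(Eu,r/c)e^{yL(1)}v,
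\]
and both sides lie in $V[y]((r))$.  Replace $u$, $v$, $r$ by
$(-y^{-2})^{L(0)}u$, $(-y^{-2})^{L(0)}v$, $-y^{-2}(x-y)$.  By the weight
formula the left-hand side becomes that of (\ref{U3}).  So does the
right-hand side, since $c$ becomes $x/y$.  \epfv

Gradings on modules will be used only in Subsection \ref{tensor}.  Let
$A\subset\tilde A$ be abelian groups, and let
$V=\coprod_{\gamma\in A}V^{(\gamma)}$ be a second grading, compatible with
the first, in which $\one$ (and $\omega$) has degree $0$.

\begin{defi}{\rm
A \emph{strongly graded generalized module} is a weak module
$M=\coprod_{\beta\in\tilde A,\,n\in\C}M^{(\beta)}_{[n]}$ such that
$L(0)-n$ is nilpotent on $M^{(\beta)}_{[n]}$, the operators $v_k$ for
$v\in V^{(\gamma)}$ have $\tilde A$-degree $\gamma$, the $L(j)$ have
$\tilde A$-degree $0$, and for all $\beta$ and $n$,
\begin{equation}\label{restr}
\dim M^{(\beta)}_{[n]}<\infty,\qquad
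M^{(\beta)}_{[n+k]}=0\ \mbox{ for integers }k\ll0.
\end{equation}
It is \emph{ordinary} if $L(0)$ is semisimple.  The algebra $V$ is
\emph{strongly graded} if it is such a module for itself.  In that case
$L(1)$ is automatically locally nilpotent on $V$.}
\end{defi}

The \emph{contragredient} $M'$ of such a module has homogeneous subspaces
$(M')^{(\beta)}_{[n]}=(M^{(-\beta)}_{[n]})^*$.  Its operators
$Y_{M'}(v,t)$ and $L(j)$ are the transposes of $Y^o_M(v,t)$ and $L(-j)$.
It is again a strongly graded generalized module, and $M''=M$ (see
\cite[Sections 5.2 and 5.3]{FHL}, or Remark \ref{general} below).  We
write $\overline M=\prod_nM_{[n]}$.

\section{Constructions of the $P(z)$- and $Q(z)$-tensor products}

\subsection{Affinizations at the three punctures}

\begin{nota}{\rm
Let $S=\{0,z,\infty\}$ and $R=\C[x,x^{-1},(x-z)^{-1}]$.  We use the local
coordinates $t_0=x$, $t_z=x-z$ and $t_\infty=x^{-1}$.  For $p\in S$,
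expansion in $t=t_p$ identifies $R$ with a subring $R_p$ of $\C((t))$
containing $\C[t,t^{-1}]$.  We write $\res_{x=p}h$ for the residue of the
form $h\,dx$, that is, the coefficient of $t^{-1}$ in $h\,dx/dt$.  Put
$U_0=U_z=1$ and $U_\infty=U$, and define the bijection
\[
\kappa_p:V\otimes R\to V\otimes R_p,\qquad
\kappa_p(\alpha)=\frac{dx}{dt}\,U_p(x)\alpha.
\]
Define $a_p$ by $a(x)\partial_x=a_p(t)\partial_t$.  Thus $a_p(t)=a(p+t)$
for finite $p$, and $a_\infty=\tilde a$.

To \emph{place a premodule $M$ at $p$} is to equip it with the operators
\[
Y_p(v,x)=Y_M(U_p(x)v,t_p),\qquad \rho_p=\tau_M\circ\kappa_p.
\]
Then $\rho_p(v\otimes f)=\res_{x=p}f(x)Y_p(v,x)$ for $f\in R$.}
\end{nota}

\begin{lemma}\label{transport}
Let $\tau:V\otimes R_p\to\End M$ be a linear map and let $L(-1)$, $L(0)$,
$L(1)$ be operators on a vector space $M$.  Put $\rho=\tau\circ\kappa_p$
and $\Lambda[a]=L[a_p]$.  Then (\ref{linear}) holds for all $g\in R_p$ and
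$\xi\in V\otimes R_p$ if and only if
\begin{equation}\label{global}
\begin{aligned}
\rho(\one\otimes f)&=\res_{x=p}f,\qquad&
\rho\bigl((L(-1)+\partial_x)\alpha\bigr)&=0,\\
[\Lambda[a],\rho(\alpha)]&=\rho(D_a(x)\alpha),&
[\Lambda[a],\Lambda[b]]&=\Lambda[\dot ab-a\dot b]
\end{aligned}
\end{equation}
for all $f\in R$ and $\alpha\in V\otimes R$.
\end{lemma}
\pf We have $U_p\one=\one$, and by (\ref{U2}) and (\ref{U1}),
\[
\kappa_p\circ(L(-1)+\partial_x)=(L(-1)+\partial_t)\circ U_p,\qquad
\kappa_p\circ D_a(x)=D_{a_p}(t)\circ\kappa_p.
\]
The maps $\kappa_p$, $U_p$ and $a\mapsto a_p$ are bijective, and the
bracket of vector fields does not depend on the coordinate.  \epfv

\subsection{The compatibility conditions}

Let $W_1$ and $W_2$ be weak modules and let $W=W_1\otimes W_2$.  Place
$W_2$ at $0$.  In the case $P(z)$, place $W_1$ at $z$ and put $q=\infty$.
In the case $Q(z)$, place $W_1$ at $\infty$ and put $q=z$.  Everything
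below applies to both cases.  On $W$ we have the operators
\[
\rho(\alpha)=\sum_{p\ne q}\rho_p(\alpha),\qquad
\Lambda[a]=\sum_{p\ne q}L[a_p],
\]
where each summand acts on the factor placed at $p$.

\begin{defi}{\rm
Define an action $\tau$ of $V\otimes R_q$ and operators $L'(j)$ on $W^*$
by
\begin{equation}\label{taudef}
\tau(\kappa_q\alpha)\lambda=-\lambda\circ\rho(\alpha),\qquad
L'[a_q]\lambda=-\lambda\circ\Lambda[a],
\end{equation}
and put $Y'(v,t)=\sum_n\tau(v\otimes t^n)t^{-n-1}$.}
\end{defi}

\begin{rema}{\rm
These are the actions of \cite[Section 5]{HLZ1}.  The involution used
there is $(v\otimes f)^o=t^{-2}f(t^{-1})U(t^{-1})v$, which is
$-\kappa_\infty(v\otimes f)$.  In the notation of that paper,
$\tau_{P(z)}(\xi)$ and $\tau_{Q(z)}(\xi)$ are the transposes of
\begin{gather*}
\tau_{W_1}(\iota_+T_z\iota_-^{-1}\xi^o)\otimes1
+1\otimes\tau_{W_2}(\iota_+\iota_-^{-1}\xi^o),\\
\tau_{W_1}(T^o_{-z}\xi)\otimes1-1\otimes\tau_{W_2}(T^+_{-z}\xi).
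\end{gather*}
For $\xi=\kappa_\infty\alpha$ the two arguments in the first line are
$-\kappa_z\alpha$ and $-\kappa_0\alpha$.  For $\xi=\kappa_z\alpha$ those
in the second line are $-\kappa_\infty\alpha$ and $\kappa_0\alpha$.  Both
operators are thus $-\rho(\alpha)$.  The formulas defining $L'_{P(z)}(j)$
and $L'_{Q(z)}(j)$ are (\ref{taudef}) for $a=-x^{1-j}$ and
$a=(x-z)^{j+1}$, respectively.}
\end{rema}

\begin{propo}\label{dual}
The action $\tau$ and the operators $L'(j)$ satisfy (\ref{linear}) on all
of $W^*$, for $g\in R_q$ and $\xi\in V\otimes R_q$.  If $V$ is conformal,
then $L'[a]=\tau(\omega\otimes a)$.
\end{propo}
\pf By Lemma \ref{transport}, (\ref{global}) holds at each $p\ne q$.  Its
last three relations do not involve $p$.  They pass to sums of operators
on different tensor factors, and then to negative transposes.  The first
relation at $q$ is the residue theorem
$-\sum_{p\ne q}\res_{x=p}f=\res_{x=q}f$.  Now apply Lemma \ref{transport}
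at $q$.  In the conformal case $U(x)\omega=x^{-4}\omega$, so
$\kappa_p(\omega\otimes a)=\omega\otimes a_p$ for every $p$, and the last
assertion follows.  \epfv

\begin{description}
\item{\bf The compatibility condition} on $\lambda\in W^*$

(a) For each $v\in V$, $\tau(v\otimes t^n)\lambda=0$ for $n\gg0$.

(b) For each $v\in V$ and $g=\sum_ng_nt^n\in R_q$,
\[
\tau(v\otimes g)\lambda=\sum_ng_n\tau(v\otimes t^n)\lambda.
\]
\end{description}
In \cite{HLZ1}, Part (b) is written as a generating function over the
elements $t^m(t^{-1}-z)^n$ of $R_\infty$, or $(z+t)^mt^n$ of $R_z$.  These
elements span $R_q$, so the two formulations agree.  We denote the space
of compatible functionals by $\comp$.

The following are the two main theorems.  They are proved in Section
\ref{proofs}.

\begin{theo}\label{stable}
The space $\comp$ is stable under the operators $\tau(v\otimes t^n)$ and
$L'(j)$.
\end{theo}

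\begin{theo}\label{jacobi}
The Jacobi identity for $Y'$ holds on every $\lambda\in\comp$.
\end{theo}

Together with Proposition \ref{dual} they give:

\begin{theo}\label{weak}
The space $\comp$, with $Y'$ and the $L'(j)$, is a weak module.
\hspace{1em}$\square$
\end{theo}

\subsection{The tensor products}\label{tensor}

\begin{assum}
In this subsection $V$ is strongly graded, and $W_1$, $W_2$ and $W_3$ are
strongly graded generalized modules.  We fix a full subcategory
$\mathcal C$ of the category of such modules that contains $W_1$ and $W_2$
and is closed under contragredients and finite direct sums.
\end{assum}

Let $(W^*)^{(\beta)}$ be the space of functionals vanishing on
$W^{(\gamma)}$ for all $\gamma\ne-\beta$.  By (\ref{taudef}), the $L'(j)$
preserve these spaces, and $\tau(v\otimes g)$ raises $\beta$ by $\gamma$
when $v\in V^{(\gamma)}$.  Let $(W^*)^{(\beta)}_{[n]}$ be the generalized
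eigenspaces of $L'(0)$ in $(W^*)^{(\beta)}$, and let $H$ be the direct sum
of all of them.  By Proposition \ref{dual}, for homogeneous $v$,
\[
[L'(0),\tau(v\otimes t^n)]=(\wt v-n-1)\tau(v\otimes t^n),\qquad
[L'(0),L'(j)]=-jL'(j).
\]
These operators are therefore doubly homogeneous on $H$, and they preserve
the span of the $L'(0)$-eigenvectors.  For $\lambda\in H$, let $W_\lambda$
be the doubly graded space that they generate from the homogeneous
components of $\lambda$.

\begin{description}
\item{\bf The local grading restriction condition} on $\lambda\in W^*$

(a) $\lambda\in H$.

(b) $W_\lambda$ satisfies (\ref{restr}).
\end{description}
Let $\lgr_{[\C]}$ be the set of such $\lambda$, and let $\lgr_{(\C)}$
consist of those that are moreover sums of $L'(0)$-eigenvectors.  We have
$W_{\lambda+\mu}\subset W_\lambda+W_\mu$, and $W_\mu\subset W_\lambda$
whenever $\mu\in W_\lambda$.  Hence both sets are subspaces stable under
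the $\tau(v\otimes t^n)$ and $L'(j)$.  By Theorem \ref{weak}, their
intersections with $\comp$ are weak modules.

An \emph{intertwining map} into $W_3$ is a linear map
$I:W\to\overline{W_3}$ with
$I(W^{(\beta)})\subset\overline{W_3^{(\beta)}}$ that satisfies a Jacobi
identity and $\mathfrak{sl}(2)$-bracket relations
\cite[Section 4]{HLZ1}.  Written coefficientwise, with $f=x^m(x-z)^n$,
these read
\[
\res_{x=\infty}f(x)Y_{W_3}(v,x)\,I=-I\circ\rho(v\otimes f),\qquad
L(j)I=I\circ\Lambda[x^{j+1}]
\]
in the case $P(z)$, and
\[
\res_{x=z}f(x)Y^o_{W_3}(v,x-z)\,I=-I\circ\rho(v\otimes f),\qquad
L(-j)I=-I\circ\Lambda[(x-z)^{j+1}]
\]
in the case $Q(z)$.  Define $I':W_3'\to W^*$ by $I'(w')=w'\circ I$.

\begin{propo}\label{maps}
The correspondence $I\mapsto I'$ is a bijection from the intertwining maps
into $W_3$ to the homomorphisms of weak modules $W_3'\to\comp$ that
preserve the $\tilde A$-degree.
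\end{propo}
\pf The doubly homogeneous subspaces of $W_3$ are finite-dimensional.
Hence $I\mapsto I'$ is a bijection from the linear maps with
$I(W^{(\beta)})\subset\overline{W_3^{(\beta)}}$ to the degree-preserving
linear maps $W_3'\to W^*$.  Place $W_3'$ at $q$.  Then $Y_q(v,x)$ is the
transpose of $Y_{W_3}(v,x)$ if $q=\infty$, and of $Y^o_{W_3}(v,x-z)$ if
$q=z$.  In both cases the conditions on $I$ therefore say that
\[
I'\circ\tau_{W_3'}(\xi)=\tau(\xi)\circ I'\quad(\xi\in V\otimes R_q),
\qquad I'\circ L(j)=L'(j)\circ I'.
\]
The action $\tau_{W_3'}$ has properties (a) and (b) of the compatibility
condition on every vector.  So these equations imply that $I'$ is a
homomorphism with image in $\comp$.  Conversely, such a homomorphism
satisfies the equations for $\xi=v\otimes t^n$, and then for all $\xi$ by
(b).  \epfv

\begin{defi}{\rm
Let $W_1\boxbslash W_2\subset W^*$ be the union of the images $I'(W_3')$,
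over all intertwining maps $I$ into objects $W_3$ of $\mathcal C$.}
\end{defi}

\begin{theo}\label{char}
For $\lambda\in\comp\cap\lgr_{[\C]}$, the space $W_\lambda$ is a strongly
graded generalized module, and it is ordinary if $\lambda\in\lgr_{(\C)}$.
If $W_\lambda$ is an object of $\mathcal C$ for every
$\lambda\in\comp\cap\lgr_{[\C]}$, then
\[
W_1\boxbslash W_2=\comp\cap\lgr_{[\C]}.
\]
If $\mathcal C$ consists of ordinary modules, the same statement holds
with $\lgr_{(\C)}$ in place of $\lgr_{[\C]}$ in both hypothesis and
conclusion.
\end{theo}
\pf Let $\lambda\in\comp\cap\lgr_{[\C]}$.  For $v\in V^{(\gamma)}$ all the
operators $\tau(v\otimes g)$ have the same degree, so the
$\tilde A$-homogeneous components of $\lambda$ are compatible.  Their
components in the generalized eigenspaces are obtained by applying
polynomials in $L'(0)$, so these are compatible too.  Thus $W_\lambda$ is
a submodule of the weak module $\comp$, and the first assertion follows.
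If $W_\lambda$ is in $\mathcal C$, Proposition \ref{maps} applied to the
inclusion $W_\lambda\to\comp$, with $W_3=W_\lambda'$, gives
$\lambda\in W_1\boxbslash W_2$.

Conversely, each $I'(W_3')$ lies in $\comp$ and is a doubly graded
quotient of $W_3'$.  It therefore lies in $\lgr_{[\C]}$, and in
$\lgr_{(\C)}$ if $W_3$ is ordinary.  \epfv

A \emph{tensor product} of $W_1$ and $W_2$ in $\mathcal C$ is an object
$W_0$ with an intertwining map $I_0$ such that every intertwining map $I$
into an object $W_3$ equals $\overline\eta\circ I_0$ for a unique module
map $\eta:W_0\to W_3$.

\begin{corol}
If $W_1\boxbslash W_2$ is an object of $\mathcal C$, its contragredient is
the tensor product of $W_1$ and $W_2$.  Conversely, if $\mathcal C$ is
closed under quotients and the tensor product exists, then
$W_1\boxbslash W_2$ is an object of $\mathcal C$.
\end{corol}
\pf The equation $I=\overline\eta\circ I_0$ means $I'=I_0'\circ\eta'$.
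For the first assertion, take $I_0'$ to be the inclusion of
$W_1\boxbslash W_2$.  For the second, the equation shows that
$W_1\boxbslash W_2=I_0'(W_0')$.  \epfv

\section{Proofs of the main theorems}\label{proofs}

\subsection{The Jacobi identity at a puncture}

Let $\mathcal R=(R\otimes R)[(x-y)^{-1}]$, where the two copies of $R$
have the variables $x$ and $y$.  For a premodule $M$ placed at $p$, and
for $F\in\mathcal R$, define the \emph{defect}
\begin{align}
J_p(u\otimes v\otimes F)
={}&\res_{x=p}\res_{y=p}F\,Y_p(u,x)Y_p(v,y)
   -\res_{y=p}\res_{x=p}F\,Y_p(v,y)Y_p(u,x)\nonumber\\
  &-\res_{y=p}\res_{x=y}F\,Y_p(Y(u,x-y)v,y).\label{Jp}
\end{align}

\begin{lemma}\label{local}
The Jacobi identity holds on $M$ if and only if $J_p=0$.
\end{lemma}
\pf The substitution $s=t_p(x)$, $t=t_p(y)$ identifies $\mathcal R$ with a
subring of $\mathcal K$ containing every $s^mt^n(s-t)^l$.  Residues of
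forms do not depend on the coordinate.  Using (\ref{U3}) in the third term
when $p=\infty$, we get
\[
J_p(u\otimes v\otimes F)
=J_M\Bigl(\frac{dx}{ds}\,\frac{dy}{dt}\,F\;U_p(x)u\otimes U_p(y)v\Bigr).
\]
The operator $\frac{dx}{ds}\frac{dy}{dt}U_p(x)\otimes U_p(y)$ is
invertible on $V\otimes V\otimes\mathcal R$, and the lemma follows.  \epfv

\subsection{Proof of Theorem \ref{stable}}

A functional $\lambda$ is compatible if and only if, for each $u\in V$, we
have $\tau(u\otimes g)\lambda=0$ for all $g\in R_q$ of sufficiently high
order.  Indeed, (a) and (b) imply this condition.  Conversely, the
condition contains (a).  It gives (b) because each $g\in R_q$ is a Laurent
polynomial plus an element of $R_q$ of arbitrarily high order.

The maps $\kappa_q^{\pm1}$ send $u\otimes f$ to a finite sum of terms
$u'\otimes t^kf$, with $u'$ and $k$ depending only on $u$.  So
compatibility is also equivalent to the condition that, for each $u\in V$,
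\begin{equation}\label{smooth}
\lambda\circ\rho(u\otimes f)=0\quad
\mbox{for all $f\in R$ vanishing to sufficiently high order at $q$.}
\end{equation}

By Lemma \ref{local}, $J_p=0$ for $p\ne q$.  Take $F=f(x)g(y)$ in
(\ref{Jp}) and sum over $p\ne q$, and do the same with the third relation
in (\ref{global}).  This gives
\[
[\rho(u\otimes f),\rho(v\otimes g)]
=\sum_{j\ge0}\frac1{j!}\rho(u_jv\otimes f^{(j)}g),\qquad
[\Lambda[a],\rho(u\otimes f)]=\rho(D_a(x)(u\otimes f)),
\]
where only finitely many $u_jv$ are nonzero.  Let $\lambda\in\comp$ and
let $T$ be $\rho(v\otimes g)$ or $\Lambda[a]$.  If $f$ has sufficiently
high order at $q$, then by these formulas and (\ref{smooth}), both terms
on the right-hand side of
\[
\lambda\circ T\circ\rho(u\otimes f)
=\lambda\circ\rho(u\otimes f)\circ T+\lambda\circ[T,\rho(u\otimes f)]
\]
vanish.  Hence $\lambda\circ T\in\comp$, which by (\ref{taudef}) is the
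assertion.  \epfv

\subsection{Proof of Theorem \ref{jacobi}}

We first prove the cancellation described in the Introduction.

\begin{theo}\label{sumrule}
For each $p\in S$ let $M_p$ be a premodule placed at $p$.  Let $\phi$ be a
functional on $M=\bigotimes_{p\in S}M_p$ such that
\begin{equation}\label{inv}
\sum_{p\in S}\phi\circ\rho_p(\alpha)=0\quad
\mbox{for all }\alpha\in V\otimes R.
\end{equation}
Then for all $u,v\in V$ and $F\in\mathcal R$,
\[
\sum_{p\in S}\phi\circ J_p(u\otimes v\otimes F)=0.
\]
\end{theo}
\pf Fix a decomposable tensor $w\in M$.  For $p,r\in S$ put
\begin{align*}
\mathsf A_{pr}&=\phi\bigl(\res_{x=p}\res_{y=r}F\,Y_p(u,x)Y_r(v,y)w\bigr),\\
\mathsf B_{pr}&=\phi\bigl(\res_{y=r}\res_{x=p}F\,Y_r(v,y)Y_p(u,x)w\bigr),\\
\mathsf C_p&=\phi\bigl(\res_{y=p}\res_{x=y}F\,Y_p(Y(u,x-y)v,y)w\bigr).
\end{align*}
We must show that
$\sum_p(\mathsf A_{pp}-\mathsf B_{pp}-\mathsf C_p)=0$.

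The expansion of $F$ at $y=r$ has its coefficients in $R$, because that of
$(x-y)^{-1}$ does: it is $\sum_{k\ge0}(x-r)^{-k-1}(y-r)^k$ for finite $r$,
and $-\sum_{k\ge0}x^ky^{-k-1}$ for $r=\infty$.  Thus
$\res_{y=r}F\,Y_r(v,y)w$ is a finite sum $\sum_if_i(x)w_i$ with $f_i\in R$
and $w_i\in M$, and
\[
\mathsf A_{pr}=\sum_i\phi(\rho_p(u\otimes f_i)w_i).
\]
By (\ref{inv}), $\sum_p\mathsf A_{pr}=0$ for each $r$.  In the same way
$\sum_r\mathsf B_{pr}=0$ for each $p$.  Also $\sum_p\mathsf C_p=0$, since
$\mathsf C_p=\phi(\rho_p(\alpha)w)$ with
$\alpha=\res_{x=y}F\,Y(u,x-y)v\in V\otimes R$.

Now let $p\ne r$, $s=t_p(x)$ and $t=t_r(y)$.  Then $x-y$ is $1$, $s^{-1}$
or $t^{-1}$ times a polynomial in $s$ and $t$ with nonzero constant term,
so it is a unit of $\C[[s,t]][s^{-1},t^{-1}]$.  The two iterated
expansions of $F$ are therefore one and the same series
$\sum_{i,k\ge-N}c_{ik}s^it^k$.  The operators at $p$ and at $r$ act on
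different tensor factors, so
\[
\mathsf A_{pr}=\sum_{i,k\ge-N}c_{ik}\,
\phi\bigl(\rho_p(u\otimes t_p^i)\rho_r(v\otimes t_r^k)w\bigr)
=\mathsf B_{pr}.
\]
This sum is finite, since each of the two operators kills its factor of
$w$ when its exponent is large.  Hence
\[
\sum_p(\mathsf A_{pp}-\mathsf B_{pp})
=\sum_{p,r}(\mathsf A_{pr}-\mathsf B_{pr})=0=\sum_p\mathsf C_p.
\hspace{2em}\square
\]

\noindent{\it Proof of Theorem \ref{jacobi}}\hspace{2ex}
By Theorem \ref{stable} and Part (a) of the compatibility condition,
$(\comp,Y')$ is a premodule.  By Part (b), $\tau_{\comp}$ agrees with
$\tau$ on $V\otimes R_q$.  Place $\comp$ at $q$.  Then (\ref{taudef}) says
that the functional $\phi(\lambda\otimes w)=\lambda(w)$ on
$\comp\otimes W$ satisfies (\ref{inv}).  By Lemma \ref{local}, $J_p=0$ for
$p\ne q$.  Theorem \ref{sumrule} therefore gives
\[
\bigl(J_q(u\otimes v\otimes F)\lambda\bigr)(w)=0
\]
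for all $\lambda\in\comp$ and $w\in W$.  So $J_q=0$, and the Jacobi
identity holds on $\comp$ by Lemma \ref{local}.  \epfv

\begin{rema}\label{general}{\rm
The proof of Theorem \ref{weak} never uses that $S$ has three elements.
It applies to any finite set $S$ containing $0$ and $\infty$, with $R$ the
ring of rational functions regular outside $S$ and with weak modules
placed at all points of $S$ but one.  For $S=\{0,\infty\}$ and $q=0$, the
operator $Y'(v,t)$ is the transpose of $Y^o(v,t)$, and Part (b) of the
compatibility condition is vacuous.  If $M$ is strongly graded, then $M'$
is stable under $Y'$ and the $L'(j)$, and it satisfies Part (a) by
(\ref{restr}).  This shows that $M'$ is a module, as used in Subsection
\ref{tensor}.  The equality $M''=M$ follows from $U(x^{-1})U(x)=1$.}
\end{rema}

\end{document}
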